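\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathsf{PP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\LWPP}{\mathsf{LWPP}}
\newcommand{\AWPP}{\mathsf{AWPP}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Homomorphism Counts and Black-Box Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"obler, Sch\"oning and Tor\'an (1992) showed that Graph Isomorphism and several problems on permutation groups are low for $\PP$. Arvind and Vinodchandran (1997) proved the corresponding result for solvable black-box groups. We remove the solvability hypothesis: membership, order verification, intersection, double coset membership, conjugacy and isomorphism for arbitrary black-box groups belong to $\AWPP$, and are therefore low for $\PP$. Group elements need not have unique encodings, and the classification of finite simple groups is not used. The proof expresses the indicator of ``$|A|=m$'' as a linear combination of homomorphism counts into $A$ from groups with short presentations. The same formula places in $\AWPP$ the isomorphism problem of every category whose morphisms are short strings that can be recognised and composed in polynomial time.
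\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In 1992, K\"obler, Sch\"oning and Tor\'an~\cite{KST} proved that Graph Isomorphism is \emph{low for $\PP$}: as an oracle, it adds nothing to the power of probabilistic polynomial time with unbounded error. This is evidence against its $\NP$-completeness. The number of isomorphisms between two graphs is either zero or the order of an automorphism group, and the point of the proof is that a counting machine is able to divide by this order. The argument covers other problems on permutation groups as well. Arvind and Kurur~\cite{AK} later placed Graph Isomorphism in the smaller class $\SPP$. Both results depend on chains of point stabilisers in the symmetric group.

No such chains are available in the \emph{black-box groups} of Babai and Szemer\'edi~\cite{BS}, a model that includes matrix groups over finite rings. Here a group is given by generators, its elements are strings, and all we can do is multiply, invert and test for the identity. Arvind and Vinodchandran~\cite{AV} considered seven problems in this model: Membership, Order Verification, Group Isomorphism, Group Intersection, Group Factorisation, Coset Intersection and Double Coset Membership. They proved that all seven are low for $\PP$ \emph{provided the groups are solvable}. Vinodchandran~\cite{Vin} then placed each of them, under the same hypothesis, in $\SPP$ or in $\LWPP$.

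These proofs work along the derived series, and they leave open whether the seven problems are low for $\PP$ in general. We show that they are. Rather than decompose a group into simple factors, we read off its order from a signed count of chains of $p$-subgroups. Algorithms are then needed for $p$-groups only.

The central result is a formula, proved in Section~\ref{s:formula}. For all groups $A$ of order at most $2^N$, the function that is $1$ if $|A|=m$ and $0$ otherwise is a fixed rational linear combination of homomorphism counts $\hom(\Gamma,A)$. Each coefficient, and a presentation of each $\Gamma$, can be written down in time polynomial in $N$. In Section~\ref{s:blackbox} we deduce that the seven problems, and also subgroup conjugacy, lie in the class $\AWPP$, all of whose members are low for $\PP$. In Section~\ref{s:general} we obtain the same bound for isomorphism problems in general, with finite rings as one example.

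\subsection*{Related work}
For arbitrary black-box groups, Membership is in $\NP$~\cite{BS} and Order Verification is in $\mathsf{AM}\cap\mathsf{coAM}$~\cite{Babai92}. Le Gall, Nishimura and Thakkar~\cite{LNT} placed the latter in $\mathsf{QCMA}\cap\mathsf{coQCMA}$, using the classification of finite simple groups. None of these classes is known to be low for $\PP$.

Since $\BQP\subseteq\AWPP$~\cite{FR}, quantum algorithms give lowness of membership and order in several cases. These are uniquely encoded groups that are solvable~\cite{Watrous01} or have small non-abelian composition factors~\cite{IMS}, and matrix groups over finite fields of odd characteristic~\cite{BBS}. That route cannot reach the general model (Remark~\ref{r:quantum}), and those algorithms do not solve the general intersection and isomorphism problems.

Our proof combines several known devices. The passage from homomorphism counts to counts of non-degenerate maps goes back to Lov\'asz~\cite{Lovasz}. We use it in the inclusion-exclusion form found in Dawar, Jakl and Reggio~\cite{DJR}, where several degeneracies are imposed at once by passing to a common quotient. The simulation of queries with at most one witness is from~\cite{KST}, and interpolation of a count with few possible values is from~\cite{KSTT}. The identity for chains of $p$-subgroups is a numerical form of results of Webb~\cite{Webb} and Symonds~\cite{Symonds} on orbit spaces of $p$-subgroup complexes.

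\section{Preliminaries on Counting Classes and Groups}\label{s:prelim}

We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement. Integers are in binary unless we say otherwise. An \emph{exponential sum} of a function $f$ is $x\mapsto\sum_{|w|\le r(|x|)}f(x,w)$, where $w$ ranges over strings and $r$ is a polynomial. A \emph{polynomial product} is $x\mapsto\prod_{i=1}^{r(|x|)}f(x,i)$.

\subsection{Counting classes}
The class $\GapP$ consists of the differences of two $\sharpP$ functions. It contains the polynomial-time integer functions, and is closed under polynomial-time substitution, exponential sums and polynomial products~\cite{FFK}.

The class $\AWPP$ was introduced in~\cite{FFKL}. We use Fenner's characterisation~\cite{Fenner}: $L\in\AWPP$ if, and only if, there are $g\in\GapP$ and a polynomial $s$ such that $g(x)/2^{s(|x|)}$ lies in the interval $[2/3,1]$ for $x\in L$ and in $[0,1/3]$ for $x\notin L$. The following result is due to Li, see~\cite{Fenner,FFKL}, and holds relative to every oracle.

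\begin{proposition}\label{p:low}
Every $L\in\AWPP$ is low for $\PP$, that is, $\PP^L=\PP$.
\end{proposition}

It is convenient to calculate with functions rather than languages.

\begin{definition}
A rational-valued function $f$ on strings is \emph{approximable} if there are $g\in\GapP$ and a polynomial $s$ such that, for all $x$ and all $b\ge0$,
\[
\bigl|\,g(x,1^b)/2^{s(|x|+b)}-f(x)\,\bigr|\le 2^{-b}.
\]
\end{definition}

Taking $b=0$ shows that such a function is bounded in absolute value by $2^{r(|x|)}$ for some polynomial $r$.

\begin{lemma}\label{l:approx}
The following hold:
\begin{enumerate}
\item $\GapP$ functions and polynomial-time rational-valued functions are approximable;
\item approximable functions are closed under polynomial-time substitution, exponential sums and polynomial products;
\item\label{i:limit} if $f'$ is approximable and $|f'(x,1^b)-f(x)|\le2^{-b}$ for all $x$ and $b$, then $f$ is approximable;
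\item\label{i:awpp} a language with an approximable characteristic function is in $\AWPP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate for $\GapP$ functions, and follows by rounding for the others.

(2) Approximations can be brought to a common denominator by multiplying their numerators by powers of two. In view of the closure properties of $\GapP$, only the errors need attention. For a sum over $|w|\le r$, approximate each term to within $2^{-b-r-1}$. For a product of $r$ factors of absolute value at most $B$, an error $\delta\le1$ in each factor causes a total error of at most $r\delta(B+1)^r$. As $\log B$ is polynomially bounded, polynomially many bits of precision suffice.

(3) Approximate $f'(x,1^{b+1})$ to within $2^{-b-1}$.

(4) If $v$ is the approximation with $b=4$, then $(6v+1)/8$ lies in the required interval.
\end{proof}

We use the first two items without further mention.

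\subsection{Black-box groups}
A \emph{group family} assigns to each string $z$ a finite group $\Omega_z$, a set of strings called \emph{names}, and a surjection from the names onto $\Omega_z$. Names have length polynomial in $|z|$, and an element may have many names. Given $z$, one can in polynomial time recognise names, compute names of products and inverses, and test whether a name denotes the identity. These operations may be supplied by an oracle, in which case all complexity classes are taken relative to it. The direct products $\Omega_z\times\Omega_{z'}$ again form a group family.

A \emph{black-box group} is a subgroup $G\le\Omega_z$, specified by $z$ and a non-empty list of names of generators. Note that $\log|G|$ is polynomially bounded. We need Babai's theorem on random generation~\cite{Babai91}; see also~\cite{Watrous00} for the dependence on the precision.

\begin{proposition}\label{p:babai}
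There is a randomised polynomial-time algorithm which, given a black-box group $G$ and $1^b$, outputs a name of an element of $G$ whose distribution is within total variation distance $2^{-b}$ of the uniform distribution on $G$.
\end{proposition}

\begin{remark}
Recognition of names serves only to discard malformed inputs, which we do tacitly. Without it, our results hold under the promise that the input is well formed, since every other name that we use is obtained from the input by group operations.
\end{remark}

\subsection{Homomorphism counts}\label{s:systems}
A \emph{system} $\Gamma$ is a list of variables $y_1,\dots,y_k$ with a list of equations of the form $y_iy_j=y_l$. For a finite group $A$, let $\hom(\Gamma,A)$ be the number of solutions in $A^k$. This is the number of homomorphisms into $A$ from the group presented by $\Gamma$. The corresponding \emph{density} is
\[
t(\Gamma,A)=\hom(\Gamma,A)/|A|^k.
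\]

Taking the disjoint union of two systems multiplies their counts. The equation $yy=y$ forces $y=1$, so we can add variables without changing the count.

A \emph{straight-line program} is a sequence of products and inversions starting from the variables and the identity. Equations between values of straight-line programs can be converted in polynomial time into a system with the same number of solutions in every group. It suffices to add one variable for each step, since the values of the new variables are determined by those of the old ones. By repeated squaring, the programs may also use powers with binary exponents.

\section{A Counting Formula for the Order of a Group}\label{s:formula}

A function $f(x,A)$ of a string $x$ and a finite group $A$ is called \emph{expandable} if
\[
f(x,A)=\sum_{|w|\le r(|x|)}c(x,w)\,\hom(\Gamma(x,w),A)
\]
for all $x$ and $A$, where $r$ is a polynomial, and the rational number $c(x,w)$ and the system $\Gamma(x,w)$ are computable in polynomial time. This section is devoted to the following result.

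\begin{theorem}\label{t:formula}
There is an expandable function $f$ such that
\[
f\bigl((1^N,m),A\bigr)=\bigl[\,|A|=m\,\bigr]
\]
for all $N\ge1$, all $1\le m\le2^N$, and all groups $A$ of order at most $2^N$.
\end{theorem}

Polynomial-time rational-valued functions of $x$ are expandable, by means of the empty system. So is $|A|$, by means of one variable and no equations. Expandable functions are clearly closed under polynomial-time substitution and exponential sums. They are also closed under polynomial products: multiply out, and take disjoint unions of systems.

\subsection{Generic algorithms}
We obtain further expandable functions from algorithms. A \emph{generic algorithm} $M$ receives a string $x$ and a tuple $y\in A^k$, where $k$ is computable from $x$ in unary in polynomial time. It holds group elements in registers and can form the identity, products and inverses. It learns about these elements only through \emph{tests}.

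A test is specified by a positive integer $p$ and registers $u,g_1,\dots,g_n$, with $n\ge0$. Its \emph{value} is
\[
\bigl|\{e\in\{0,\dots,p-1\}^n\mid u=g_1^{e_1}\cdots g_n^{e_n}\}\bigr|,
\]
and the algorithm is told whether the value is non-zero. Whatever answers it receives, $M$ halts in time polynomial in $|x|$ and outputs a rational number; this can always be enforced by a clock and a default output.

We say that $M$ is \emph{unambiguous} if, for every finite group and every input, each test made in the correctly answered run has value $0$ or $1$.

\begin{lemma}\label{l:generic}
If $M$ is an unambiguous generic algorithm, then the function
\[
(x,A)\mapsto\sum_{y\in A^k}M(x,y)
\]
is expandable.
\end{lemma}
\begin{proof}
By adding tests of $1=1$, we may assume that $M$ makes exactly $\ell$ tests, where $\ell$ is a polynomial in $|x|$. For $a\in\{0,1\}^\ell$, we can simulate $M$ with the answers $a$ without knowing $A$ or $y$. This yields an output $M_a(x)$ and $\ell$ tests, whose registers are given by straight-line programs in $y$. Let $\tau_{a,i}(y)$ be the value of the $i$th test. Then
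\begin{equation}\label{e:answers}
M(x,y)=\sum_{a}M_a(x)\prod_{i:\,a_i=1}\tau_{a,i}(y)\prod_{i:\,a_i=0}\bigl(1-\tau_{a,i}(y)\bigr).
\end{equation}
Indeed, for the correct sequence of answers all factors in the two products equal $1$. For any other sequence, consider its first incorrect answer. The corresponding test belongs to the correct run, so its value is $0$ or $1$, and its factor vanishes.

Put $I_a=\{i\mid a_i=1\}$. By inclusion-exclusion, \eqref{e:answers} becomes
\[
M(x,y)=\sum_a\ \sum_{I_a\subseteq I\subseteq\{1,\dots,\ell\}}(-1)^{|I\setminus I_a|}\,M_a(x)\prod_{i\in I}\tau_{a,i}(y).
\]
The last product is the number of ways to choose an exponent vector for each test in $I$ so that all the resulting equations hold at $y$. For a fixed choice $\mathbf e$ of exponent vectors, the number of $y\in A^k$ satisfying these equations is $\hom(\Gamma_{x,a,I,\mathbf e},A)$, for a system that can be computed in polynomial time (Section~\ref{s:systems}). Summing over $y$ gives an expansion indexed by $w=(a,I,\mathbf e)$.
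\end{proof}

\subsection{Subgroups of prime power order}
To sum over $p$-subgroups, we shall sum over their generating tuples and divide by the number of such tuples. Write $\gamma_N(P)$ for the number of $N$-tuples that generate the group $P$.

\begin{lemma}\label{l:pgroups}
There is an unambiguous generic procedure with the following behaviour. Given $1^N$, a prime $p$ and $y\in A^N$, where $|A|\le2^N$, it decides whether $P=\gen{y}$ is a $p$-group. If so, it computes $|P|$ and $\gamma_N(P)$, and elements $g_1,\dots,g_n\in P$ such that every element of $P$ is uniquely of the form $g_1^{e_1}\cdots g_n^{e_n}$ with $0\le e_i<p$.
\end{lemma}
\begin{proof}
We maintain a list $g_1,\dots,g_n$, initially empty, with the following invariant: the $p^n$ products $g_1^{e_1}\cdots g_n^{e_n}$ are distinct and form a normal subgroup $K$ of $P$. Membership in $K$ is then a test of value $0$ or $1$, and we make no other tests.

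If all entries of $y$ lie in $K$, then $P=K$ and we accept. Otherwise, let $u$ be the first entry outside $K$. As long as one of
\[
u^p,\quad u^{-1}y_1^{-1}uy_1,\quad\dots,\quad u^{-1}y_N^{-1}uy_N
\]
lies outside $K$, replace $u$ by the first such element. When no replacement is possible, $uK$ is central of order $p$ in $P/K$. Appending $u$ to the list therefore preserves the invariant, and we begin the next round. We reject if a round makes $N$ replacements, or if the list grows longer than $N$. The invariant holds in every finite group, so the procedure is unambiguous.

If we accept, then $|P|=p^n$. Conversely, let $P$ be a $p$-group of order at most $2^N$. The list cannot grow longer than $N$. The series defined by $\lambda_1=P$ and $\lambda_{i+1}=\lambda_i^p[\lambda_i,P]$ decreases strictly until it reaches the trivial group, so $\lambda_{N+1}=1$. After $i$ replacements in a round we have $1\ne u\in\lambda_{i+1}$. Hence $i<N$, and we never reject.

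It remains to find $\gamma_N(P)$. Go through the entries of $y$, replacing each by $1$ whenever this does not lower the order of the generated group. The surviving entries form an irredundant generating set, say of size $d$. By the Burnside basis theorem, the Frattini quotient of $P$ is $\mathbb F_p^d$, and a tuple generates $P$ precisely when its image spans this quotient. Thus
\[
\gamma_N(P)=p^{(n-d)N}\prod_{i=0}^{d-1}(p^N-p^i).\qedhere
\]
\end{proof}

A \emph{$p$-chain} in $A$ is a sequence $\sigma=(P_1<\dots<P_r)$, with $r\ge1$, of non-trivial $p$-subgroups that are all normal in $P_r$. Such chains were studied by Kn\"orr and Robinson~\cite{KR}. Put $N_A(\sigma)=\bigcap_iN_A(P_i)$. For a prime power $q=p^a>1$, define
\[
E_q(A)=\sum_{\substack{\sigma=(P_1<\dots<P_r)\\ |P_1|\ge q}}(-1)^{r-1}\,|N_A(\sigma)|,
\]
where $\sigma$ ranges over $p$-chains. Then $E_q(A)/|A|$ is the Euler characteristic of an orbit space of the kind considered in~\cite{Symonds,Webb}. We give a direct proof of the identity that we need.

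\begin{lemma}\label{l:chains}
For every finite group $A$ and prime power $q>1$,
\[
E_q(A)=|A|\cdot\bigl[\,q\text{ divides }|A|\,\bigr].
\]
\end{lemma}
\begin{proof}
Let $q$ be a power of $p$, and argue by induction on $|A|$. Fix a $p$-subgroup $P$ with $|P|\ge q$, and put $B=N_A(P)/P$, so that $|B|<|A|$.

The chains $\sigma$ with $P_1=P$ and $r\ge2$ correspond bijectively to the $p$-chains $\bar\sigma=(P_2/P<\dots<P_r/P)$ in $B$, and $N_A(\sigma)/P=N_B(\bar\sigma)$. Together with the chain $(P)$, they contribute
\[
|N_A(P)|-|P|\,E_p(B)=|N_A(P)|\cdot\bigl[\,p\text{ does not divide }|B|\,\bigr]
\]
to $E_q(A)$, by the induction hypothesis. A proper subgroup of a finite $p$-group is properly contained in its normaliser. Hence $p$ fails to divide $|B|$ exactly when $P$ is a Sylow subgroup of $A$.

It follows that $E_q(A)$ is the sum of $|N_A(P)|$ over the Sylow $p$-subgroups of order at least $q$. If $q$ does not divide $|A|$, there are none. Otherwise they form one conjugacy class, and the sum is $|A|$.
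\end{proof}

\begin{lemma}\label{l:expand}
There is an expandable function whose value at $((1^N,p,a),A)$ is $E_{p^a}(A)$ whenever $p$ is prime, $1\le a\le N$ and $|A|\le2^N$.
\end{lemma}
\begin{proof}
Every $p$-chain in $A$ has at most $N$ terms, and every subgroup is generated by $N$ elements. Consider the following generic algorithm. Its string input is $(1^N,p,a,r)$ with $1\le r\le N$, and its group input consists of $y^{(1)},\dots,y^{(r)}\in A^N$ and $g\in A$.

It checks that $p$ is prime~\cite{AKS}, and applies Lemma~\ref{l:pgroups} to each $P_i=\gen{y^{(i)}}$. It then checks that $(P_1,\dots,P_r)$ is a $p$-chain with $|P_1|\ge p^a$, and that $g$ normalises every $P_i$. This requires only comparisons of orders and membership tests in the $P_i$, applied to generators and their conjugates. These tests have value $0$ or $1$. If all checks succeed, the output is
\[
\frac{(-1)^{r-1}}{\gamma_N(P_1)\cdots\gamma_N(P_r)},
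\]
and otherwise it is $0$.

Summed over all group inputs, each $p$-chain $\sigma$ with $r$ terms and $|P_1|\ge p^a$ contributes $(-1)^{r-1}|N_A(\sigma)|$. Apply Lemma~\ref{l:generic} and sum over $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:formula}}
Lemma~\ref{l:chains} gives the indicator of divisibility only up to the unknown factor $|A|$. We can remove this factor once we have isolated the case $|A|=m$, because it is then known.

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Let $q$ range over the prime powers with $1<q\le2^N$. Let $\Delta$ be the number of those that divide exactly one of $|A|$ and $m$. Each of these two integers is divisible by at most $N$ such prime powers. Hence $0\le\Delta\le2N$, and $\Delta=0$ if, and only if, $|A|=m$. By Lemma~\ref{l:chains},
\[
|A|\,\Delta=\sum_{q\nmid m}E_q(A)+\sum_{q\mid m}\bigl(|A|-E_q(A)\bigr).
\]
The ranges of these exponential sums are decidable in polynomial time. By Lemma~\ref{l:expand}, there is thus an expandable function $h$ that equals $|A|\,\Delta$ whenever $|A|\le2^N$. The function
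\[
f=\frac1{m^{2N}}\prod_{j=1}^{2N}\Bigl(|A|-\frac hj\Bigr)
\]
is expandable. Suppose $|A|\le 2^N$. If $|A|\neq m$, the factor with $j=\Delta$ vanishes. If $|A|=m$, then $h=0$ and $f=1$.
\end{proof}

\subsection{Specialising to families of groups}
We now connect the formula with counting classes. Let $(A_x)$ be a family of finite groups indexed by strings, with $|A_x|\le2^{N(|x|)}$ for a polynomial $N\ge1$. No representation of the elements is assumed. The family is \emph{tractable} if $\hom(\Gamma,A_x)$ is an approximable function of $(x,\Gamma)$.

\begin{corollary}\label{c:tractable}
The following hold:
\begin{enumerate}
\item\label{i:order} if $(A_x)$ is tractable, then $[\,|A_x|=m\,]$ is an approximable function of $(x,m)$;
\item\label{i:divide} if $(A_x)$ is tractable and $n$ is an approximable function with $n(x)\in\{0,|A_x|\}$ for all $x$, then $\{x\mid n(x)\ne0\}\in\AWPP$;
\item\label{i:density} if $t(\Gamma,A_x)$ is an approximable function of $(x,\Gamma)$, then $(A_x)$ is tractable.
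\end{enumerate}
\end{corollary}
\begin{proof}
Write $N=N(|x|)$. Only $1\le m\le2^N$ needs to be considered. Theorem~\ref{t:formula} gives
\begin{equation}\label{e:expansion}
[\,|A_x|=m\,]=\sum_wc_w\hom(\Gamma_w,A_x),
\end{equation}
with $c_w$ and $\Gamma_w$ computable in polynomial time from $(1^N,m,w)$. This proves (1).

For (2), note that
\[
[\,n(x)\neq0\,]=n(x)\sum_{m=1}^{2^N}\frac{[\,|A_x|=m\,]}{m}
\]
and apply Lemma~\ref{l:approx}(\ref{i:awpp}).

For (3), add variables so that all systems in~\eqref{e:expansion} have the same number $D$ of variables, where $D$ is a polynomial in $N$. Then
\[
m^D\sum_wc_w\,t(\Gamma_w,A_x)=\Bigl(\frac m{|A_x|}\Bigr)^{D}[\,|A_x|=m\,]=[\,|A_x|=m\,],
\]
so this indicator is approximable. For a system $\Gamma$ with $k$ variables, so is
\[
\hom(\Gamma,A_x)=t(\Gamma,A_x)\sum_{m=1}^{2^N}m^k\,[\,|A_x|=m\,].\qedhere
\]
\end{proof}

\section{Applications to Black-Box Groups}\label{s:blackbox}

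We can now remove the solvability hypothesis from the theorem of Arvind and Vinodchandran. In the statement, $G,H,K$ are black-box groups and $g,h$ are elements. They lie in a common $\Omega_z$, except that this is not required in the last item.

\begin{theorem}\label{t:blackbox}
For every group family, the following problems are in $\AWPP$, and hence are low for $\PP$:
\begin{enumerate}
\item Order Verification: is $|G|=m$?
\item Membership: is $g\in G$?
\item Group Intersection: is $G\cap H\ne1$?
\item Double Coset Membership: is $g\in GhH$?
\item Subgroup Conjugacy: is $a^{-1}Ha=K$ for some $a\in G$?
\item Group Isomorphism: is $G\cong H$?
\end{enumerate}
Moreover, $|G|$, $|G\cap H|$, $|N_G(H)|$ and $|\Aut(G)|$ are computable in polynomial time with an oracle in $\AWPP$.
\end{theorem}

Group Factorisation (is $g\in GH$?) and Coset Intersection (is $Gg\cap H\ne\emptyset$?) both amount to the case $h=1$ of item~(4).

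For the final assertion it suffices to show that $[\,n=m\,]$ is approximable, for each of the four numbers $n$. Indeed, summing over the $m$ whose $i$th binary digit is $1$ then shows that the digits of $n$ form a language in $\AWPP$. We prove the theorem in the next three subsections.

\subsection{Order and membership}
A sum over the elements of a black-box group is not an exponential sum in the sense of Section~\ref{s:prelim}, since we cannot select one name for each element. The following result shows that such sums are nevertheless allowed.

\begin{proposition}\label{p:sums}
Suppose that a black-box group $G_x$ and an integer $k$, in unary, are computable from $x$ in polynomial time.
\begin{enumerate}
\item The family $(G_x)$ is tractable.
\item Let $F(x,y)$ be approximable. Assume that, when $y$ is a $k$-tuple of names of elements of $G_x$, its value depends only on $x$ and the elements named. Then $\sum_{y\in G_x^k}F(x,y)$ is approximable.
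\end{enumerate}
\end{proposition}
\begin{proof}
We first show that the average $|G_x|^{-k}\sum_yF(x,y)$ is approximable for every $F$ as in (2). Choose a polynomial $r$ such that $k\le2^r$ and $|F(x,y)|\le2^{r}$ on all $k$-tuples of names, where $r=r(|x|)$. Run the algorithm of Proposition~\ref{p:babai} independently $k$ times with precision $b+2r+1$. Let $F'(x,1^b)$ be the expected value of $F$ on the resulting tuple.

The function $F'$ is an exponential sum over coin tosses divided by a power of two, so it is approximable. It differs from the average by at most $2\cdot2^r\cdot k\,2^{-b-2r-1}\le2^{-b}$. By Lemma~\ref{l:approx}(\ref{i:limit}), the average is approximable.

Apply this with $(x,\Gamma)$ in place of $x$ and with $F=[\,y\text{ solves }\Gamma\,]$. We find that $t(\Gamma,G_x)$ is approximable, and (1) follows from Corollary~\ref{c:tractable}(\ref{i:density}). By Corollary~\ref{c:tractable}(\ref{i:order}), the function $|G_x|^k=\sum_mm^k[\,|G_x|=m\,]$ is approximable. Multiplying the average by it gives (2).
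\end{proof}

In particular, the functions
\[
[\,|G|=m\,]\qquad\text{and}\qquad[\,g\in G\,]=\sum_{y\in G}[\,y=g\,]
\]
are approximable. This settles items (1) and (2) of Theorem~\ref{t:blackbox}.

\begin{remark}\label{r:quantum}
One cannot replace $\AWPP$ by $\BQP$ here. Consider $\mathbb F_2^n/Z$, where $Z$ is an unknown subgroup of order at most $2$ and each vector names its coset. Deciding whether this group has order $2^n$ by identity tests is unstructured search among $2^n-1$ vectors. This takes $\Omega(2^{n/2})$ quantum queries~\cite{BBBV}. For lower bounds of this kind in groups with non-unique names, see also~\cite{IJS}.
\end{remark}

\subsection{Cosets}
The next three problems concern subgroups for which no generators are given. They are instances of a single statement.

\begin{proposition}\label{p:cosets}
Let $G_x$ be a black-box group computable from $x$ in polynomial time. For each $x$, let $C_x\subseteq G_x$ be empty or a coset of a subgroup. If
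\[
\chi(x,y)=[\,y\text{ names an element of }C_x\,]
\]
is approximable, then so are $[\,|C_x|=m\,]$, for $m\ge1$, and $[\,C_x\ne\emptyset\,]$.
\end{proposition}
\begin{proof}
For a name $c$, let $A_{x,c}$ be the subgroup $c^{-1}C_x$ if $\chi(x,c)=1$, and the trivial group otherwise. Its indicator
\[
\alpha(x,c,y)=\chi(x,c)\,\chi(x,cy)+(1-\chi(x,c))\,[\,y=1\,]
\]
is approximable. For a system $\Gamma$ with $k$ variables,
\[
\hom(\Gamma,A_{x,c})=\sum_{y\in G_x^k}[\,y\text{ solves }\Gamma\,]\prod_{i=1}^k\alpha(x,c,y_i).
\]
Hence $(A_{x,c})$ is tractable, by Proposition~\ref{p:sums}. By Corollary~\ref{c:tractable}(\ref{i:order}) and Proposition~\ref{p:sums} again,
\[
[\,|C_x|=m\,]=\frac1m\sum_{c\in G_x}\chi(x,c)\,[\,|A_{x,c}|=m\,]
\]
is approximable. Summing over $m$ gives $[\,C_x\neq\emptyset\,]$.
\end{proof}

We apply this to the sets
\[
G\cap H,\qquad G\cap gHh^{-1},\qquad\{a\in G\mid a^{-1}Ha=K\}.
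\]
The first is a subgroup. The second is an intersection of two cosets, so it is empty or a coset, and it is non-empty precisely when $g\in GhH$. The third is empty or a coset of $N_G(H)$, and equals $N_G(H)$ when $K=H$.

The indicator of each set is a polynomial product of membership indicators. For the third, we require that $a\in G$, that $a^{-1}ua\in K$ for each generator $u$ of $H$, and that $ava^{-1}\in H$ for each generator $v$ of $K$. Thus Proposition~\ref{p:cosets} proves items (3)--(5) of Theorem~\ref{t:blackbox}, and the assertions about $|G\cap H|$ and $|N_G(H)|$.

\begin{remark}
Proposition~\ref{p:cosets} also applies to any polynomial-time action of a black-box group on strings, because the elements carrying one string to another form a coset if there are any. So the orbit problem of every such action is in $\AWPP$. Likewise, let $\varphi_x$ be a polynomial-time function on $G_x$ whose fibres are the left cosets of a subgroup. Taking $C_x=\{y\in G_x\mid\varphi_x(y)=\varphi_x(1)\}$ shows that the order of this hidden subgroup can be verified in $\AWPP$.
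\end{remark}

\subsection{Isomorphism}
It remains to treat $\Aut(G)$, which is not presented to us as a subgroup of a black-box group. Tractability, however, requires only that we can count solutions of equations in it.

\begin{proposition}\label{p:iso}
The number of isomorphisms between two black-box groups is approximable, and the family $(\Aut(G))$, indexed by black-box groups, is tractable.
\end{proposition}
\begin{proof}
Let $s_1,\dots,s_n$ be the given generators of $G$. For $u\in H^n$, consider the black-box group
\[
D_u=\gen{(s_1,u_1),\dots,(s_n,u_n)}\le G\times H.
\]
It projects onto $G$, so it is the graph of a homomorphism precisely when $|D_u|=|G|$. Therefore $s_i\mapsto u_i$ extends to an isomorphism $\varphi_u\colon G\to H$ if, and only if, the four groups $D_u$, $G$, $\gen u$ and $H$ have the same order. The indicator $\iota(u)$ of this condition is a sum over $m$ of products of four order indicators, and so is approximable. By Proposition~\ref{p:sums}, so is the number $\sum_{u\in H^n}\iota(u)$ of isomorphisms.

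Now take $H=G$. The automorphisms correspond bijectively to the $u\in G^n$ with $\iota(u)=1$. For three such tuples $u,v,w$, we have
\[
[\,\varphi_u\circ\varphi_v=\varphi_w\,]=\kappa(u,v,w),\quad\text{where}\quad\kappa(u,v,w)=\prod_{i=1}^n[\,(v_i,w_i)\in D_u\,].
\]
The function $\kappa$ is approximable. For a system $\Gamma$ with $k$ variables,
\[
\hom(\Gamma,\Aut(G))=\sum_{u^{(1)},\dots,u^{(k)}\in G^n}\ \prod_{i=1}^k\iota(u^{(i)})\prod_{(y_iy_j=y_l)\in\Gamma}\kappa(u^{(i)},u^{(j)},u^{(l)}),
\]
which is approximable by Proposition~\ref{p:sums}. Finally, $|\Aut(G)|\le|G|^n$ gives the required bound on the order.
\end{proof}

The number of isomorphisms from $G$ to $H$ is $0$ or $|\Aut(G)|$. Hence Corollary~\ref{c:tractable} yields item (6) and the assertion about $|\Aut(G)|$. This completes the proof of Theorem~\ref{t:blackbox}.

\section{Isomorphism Problems in General}\label{s:general}

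When morphisms have unique encodings, we need neither generators nor random sampling. Call a category \emph{feasible} if it satisfies the following conditions:
\begin{itemize}
\item its objects are strings, recognisable in polynomial time;
\item the morphisms $x\to x'$ are strings of length polynomial in $|x|+|x'|$, recognisable in polynomial time given $x$ and $x'$;
\item identities and composites are computable in polynomial time.
\end{itemize}

\begin{theorem}\label{t:categories}
The isomorphism problem of every feasible category is in $\AWPP$, and hence is low for $\PP$.
\end{theorem}
\begin{proof}
Represent an isomorphism by the pair consisting of itself and its inverse. This representation is unique and can be checked in polynomial time. Hence the number of isomorphisms $x\to x'$ and the number $\hom(\Gamma,\Aut(x))$ are $\sharpP$ functions. The first is either $0$ or $|\Aut(x)|$, and the second shows that $(\Aut(x))$ is tractable. Apply Corollary~\ref{c:tractable}(\ref{i:divide}).
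\end{proof}

For example, Kayal and Saxena~\cite{KS} specify a finite ring by a decomposition of its additive group into cyclic groups, with orders in binary, together with structure constants. They show that Ring Isomorphism is in $\NP\cap\mathsf{coAM}$. Homomorphisms between such rings are integer matrices with reduced entries, so the category is feasible and Ring Isomorphism is low for $\PP$. The same applies to finite Lie rings, and to the equivalence of multilinear maps, given by arrays of coefficients, over a finite commutative ring that is part of the input.

Lowness provides evidence against $\NP$-hardness even under adaptive quantum reductions.

\begin{corollary}
Let $L$ be one of the problems in Theorem~\ref{t:blackbox} or Theorem~\ref{t:categories}. If $\NP\subseteq\BQP^L$, then $\PP^{\NP}=\PP$.
\end{corollary}
\begin{proof}
The inclusion $\BQP\subseteq\AWPP$ relativises~\cite{FR}, so $\NP\subseteq\AWPP^L$. Applying Proposition~\ref{p:low} first relative to $L$, and then to $L$ itself, gives $\PP^{\NP}\subseteq\PP^L=\PP$.
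\end{proof}

\section{Conclusion}

All seven problems of Arvind and Vinodchandran are low for $\PP$ over arbitrary black-box groups. The group theory involved consists of Sylow's theorems, elementary facts about $p$-groups, and Babai's sampling algorithm. Once Theorem~\ref{t:formula} is available, each application reduces to counting solutions of equations in a suitable group.

We have not extended the sharper $\SPP$ and $\LWPP$ bounds that hold for solvable groups~\cite{Vin}. Two steps in our argument are approximate. The sampler of Proposition~\ref{p:babai} is not exactly uniform, and we round the coefficients of Theorem~\ref{t:formula} because we have no short common denominator for them. Can both steps be made exact?

A second question concerns search. For permutation groups, generators of a hidden subgroup can be found with an $\SPP$ oracle~\cite{AK}. Our method gives the order of a hidden subgroup of any black-box group, but it does not produce generators. We do not know whether an $\AWPP$ oracle suffices to find them.

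\end{document}
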